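\documentclass[letterpaper,11pt]{amsart}

\usepackage[left=1in,right=1in,top=.75in,bottom=.75in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Geodesic Flows with Hidden Symmetry in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

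\begin{abstract}
Let $Q=G/K$ be a compact symmetric space of rank at least two. Let $g$ be a $K$-invariant Riemannian metric whose geodesic Hamiltonian is preserved by a homogeneous symplectic conjugate of the standard action of $G$ on the punctured cotangent bundle. We prove that $g$ is isometric to a symmetric metric. (If $Q$ has a Hermitian factor, we also require the maximal flats through the base point to meet the $K$-orbits orthogonally.) For tori, this is the theorem of Lerman and Shirokova that toric integrable metrics are flat. It follows that an irreducible compact symmetric space of higher rank is determined, among all such metrics, by its geodesic flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Q,g_0)$ be a compact, connected Riemannian symmetric space. Write $G$ for the identity component of its isometry group and $K$ for the stabilizer of a point $o$. Given another Riemannian metric $g$ on $Q$, put
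\[
H(q,p)=\tfrac12\, g_q^*(p,p).
\]
By the {\bf geodesic flow} of $g$ we mean the Hamiltonian flow of $H$ on $T^*Q\smallsetminus Q$ for the form $\Omega=\sum dq_i\wedge dp_i$. We say that $g$ has {\bf hidden symmetry} if there is a symplectomorphism $\Phi$ of $T^*Q\smallsetminus Q$, commuting with dilations, such that $H\circ\Phi^{-1}$ is $G$-invariant. The action of $G$ on $T^*Q$ is multiplicity-free in the sense of \cite{gs}, so this is a nonabelian version of toric integrability. Indeed, Lerman showed that every toric action on the punctured cotangent bundle of $\T^n$ is conjugate to the standard one \cite{l}. Thus a metric on $\T^n$ has hidden symmetry exactly when it is toric integrable. The obvious examples are the $G$-invariant metrics and their pullbacks by diffeomorphisms. On a sphere there are others, such as the Zoll metrics of revolution \cite[Chapter 4]{be}, \cite{w}.

The study of toric integrable geodesic flows grew out of work of Toth and Zelditch on eigenfunctions \cite{tz}, and it has followed two lines. Lerman \cite{l}, Lee \cite{cl}, and Lee and Tolman \cite{lt} investigated which manifolds carry such flows. Lerman and Shirokova investigated which metrics do, and proved that on a torus the metric must be flat \cite{ls}. In other words, a torus with hidden symmetry has the same symmetry by isometries. Does this remain true for other compact symmetric spaces?

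This question contains the conjugacy rigidity problem, in which $H\circ\Phi^{-1}$ is assumed to be the Hamiltonian of $g_0$. That problem has a positive answer for real projective spaces, by Berger's theorem \cite[Appendix D]{be}, and for manifolds with a parallel vector field, by a theorem of Croke and Kleiner \cite{ck}. For nonpositively curved manifolds of higher rank, see \cite{cek}. For spaces of compact type and higher rank, the results known to us concern the linearized problem, as in the work of Gasqui and Goldschmidt \cite{gg}.

Here we give a global answer, on every compact symmetric space of rank at least two, for the metrics that generalize surfaces of revolution. Call $g$ {\bf zonal} if it is $K$-invariant and the maximal flats of $g_0$ through $o$ are $g$-orthogonal to the $K$-orbits. The second condition is automatic unless $Q$ has a Hermitian local factor; see Remark~\ref{automatic}. Every metric on a torus is zonal. So is every conjugation-invariant metric on a compact Lie group, and so is $e^{u}g_0$ for every smooth $K$-invariant function $u$.

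Our method is to compare linearized return maps. Along a closed geodesic in a flat, the return map is a shear, and the shear is given by an X-ray transform of the inverse metric on the $K$-orbits. Hidden symmetry forces these shears to be nonnegative, and forces most of them to vanish. The shears that survive recover the metric.

\begin{maintheorem}\label{main}
Let $Q=G/K$ be a compact, connected symmetric space of rank at least two, and let $g$ be a zonal metric on $Q$. If $g$ has hidden symmetry, then $g$ is $K$-equivariantly isometric to a $G$-invariant metric.
\end{maintheorem}

\begin{proof}
Let $A$ be a maximal flat of $g_0$ through $o$. It is a torus, and it is totally geodesic for $g$ by Lemma~\ref{totgeo}. By Proposition~\ref{orbits}, every geodesic of $g$ is recurrent. Hence $g|_A$ is flat, by Proposition~\ref{recurrent}.

Lemma~\ref{straighten} now provides a $G$-invariant metric $g_1$ and an isometry from $(A,g_1)$ to $(A,g)$. Under this isometry, the metrics that $g$ and $g_1$ induce on the $K$-orbits are described by the matrix-valued functions $B$ and $D^2$ defined in \eqref{defBD}. Proposition~\ref{sine} shows that $B=D^2$. The claim then follows from Lemma~\ref{isometry}.
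\end{proof}

\begin{coro}\label{maincor}
Let $Q$ be a compact, connected symmetric space of rank at least two.
\begin{itemize}
\item[(i)] Suppose that $Q$ is irreducible and $g$ is zonal. If a symplectomorphism commuting with dilations carries the Hamiltonian of $g$ to that of $g_0$, then $g$ is isometric to $g_0$.
\item[(ii)] If $Q$ is a compact Lie group, then every conjugation-invariant metric on $Q$ with hidden symmetry is isometric to a bi-invariant metric.
\end{itemize}
\end{coro}

\begin{proof}
In case (i), Theorem~\ref{main} shows that $g$ is isometric to a constant multiple of $g_0$. The two unit codisc bundles have the same symplectic volume, so the constant is $1$. In case (ii), $K$ acts by conjugation, and the $G$-invariant metrics are the bi-invariant ones. By Remark~\ref{automatic}, the metric is zonal.
\end{proof}

\begin{remark}
Theorem~\ref{main} assumes neither that $g$ is close to $g_0$ nor that $\Phi$ commutes with $K$. The rank hypothesis cannot be dropped, because Zoll metrics of revolution on spheres are zonal. Sphere factors are allowed, however. For example, a product of two Zoll metrics of revolution on $S^2\times S^2$ has hidden symmetry only if both are round.
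\end{remark}

\begin{remark}
Theorem~\ref{main} falls short of a complete answer to the question above, since we are unable to remove the assumption that $g$ is zonal. We use it to produce a totally geodesic torus, together with enough Jacobi fields along each geodesic in that torus. In rank one, the unrestricted question is closely tied to the problem of whether the projective spaces carry nonstandard metrics with all geodesics closed; cf.\ \cite[Question 8.9.1]{bm}.
\end{remark}

\section{Invariant Hamiltonians}

This section describes the trajectories of a $G$-invariant Hamiltonian and their linearized return maps. We first fix notation; see \cite[Chapter VII]{h}.

Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, let $\fa\subset\fp$ be a maximal abelian subspace, and let $r=\dim\fa$ be the rank. Put $\Exp x=(\exp x)\cdot o$. The maximal flat $A=\Exp\fa$ is an embedded torus $\fa/\Lambda$, and $Q=K\cdot A$. Let $M$ and $N$ be the centralizer and the normalizer of $\fa$ in $K$, and let $W=N/M$ be the Weyl group. The restricted roots give decompositions
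\[
\fk=\fm\oplus\fn,\qquad \fn=\bigoplus_{\alpha>0}\fk_\alpha,\qquad \fp=\fa\oplus\bigoplus_{\alpha>0}\fp_\alpha .
\]
There are isomorphisms $X\mapsto\widehat X$ from $\fk_\alpha$ to $\fp_\alpha$ with $[x,X]=-\alpha(x)\widehat X$ and $[x,\widehat X]=\alpha(x)X$ for $x\in\fa$. Thus the vector field $X^*$ on $Q$ generated by $X\in\fk_\alpha$ satisfies
\begin{equation}\label{killing}
X^*(\Exp x)=\sin\alpha(x)\,(\exp x)_*\widehat X .
\end{equation}
For every root $\alpha$, with coroot $\alpha^\vee$, we have $\pi\alpha^\vee\in\Lambda$ and $\alpha(\Lambda)\subset\pi\Z$. The hyperplanes $\{\alpha=j\pi\}$, $j\in\Z$, are called {\bf walls}. A {\bf regular point} of $\fa$ is one that lies on no wall. A {\bf regular vector} is one on which no root vanishes.

We use the following standard facts. For the first see \cite{pt}, and for the second see \cite{h}. The third follows from \cite[Theorem 2.1.7]{k}, or by reduction to the spaces of rank one.
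\begin{itemize}
\item[(F1)] Two points of $A$ in the same $K$-orbit are in the same $W$-orbit. The stabilizer $K_p$ of $p\in A$ is generated by its identity component and $K_p\cap N$.
\item[(F2)] The map $(kM,x)\mapsto k\Exp x$ is a local diffeomorphism wherever $x$ is a regular point. The points of $Q$ not obtained in this way lie in finitely many submanifolds of codimension at least two.
\item[(F3)] The group $M$ acts irreducibly on each $\fk_\alpha$. If $\alpha$ and $2\alpha$ are both roots, then $\dim\fk_\alpha$ is even and $\dim\fk_{2\alpha}$ is odd.
\end{itemize}

Use $g_0$ to identify $T^*Q$ with $G\times_K\fp$ and to split its tangent spaces into horizontal and vertical parts. Each covector is $G$-conjugate to $[1,\xi]$ for a unique $\xi$ in the closed positive chamber of $\fa$. We call $\xi$ its {\bf type}; it depends continuously on the covector.

Let $E$ be a smooth $G$-invariant function on $T^*Q\smallsetminus Q$, which we also regard as a $K$-invariant function on $\fp\smallsetminus\{0\}$. Since $E$ is invariant under parallel transport, its Hamiltonian vector field is horizontal, and its flow is
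\begin{equation}\label{flow}
[a,\xi]\longmapsto\big[a\exp\big(t\,\nabla E(\xi)\big),\,\xi\big].
\end{equation}
In particular, the type is constant along trajectories.

\begin{prop}\label{orbits}
Every trajectory of $E$ is dense in an embedded torus on which the flow is linear, and so is recurrent. If this torus has dimension $r$, then the type of the trajectory is a regular vector.
\end{prop}

\begin{proof}
The normal space to the $K$-orbit of a regular vector $\xi\in\fa$ is $\fa$, so $\nabla E(\xi)\in\fa$. By continuity, this holds for all nonzero $\xi\in\fa$. Since $\exp\Lambda\subset M$, the map $x\mapsto[\exp x,\xi]$ embeds $\fa/\Lambda$ in $T^*Q$. By \eqref{flow}, the flow on the image is linear, with velocity $\nabla E(\xi)$. If $\alpha(\xi)=0$ for some root $\alpha$, then the corresponding reflection fixes $\nabla E(\xi)$. In this case the velocity lies in the rational hyperplane $\ker\alpha$, and the closure of the trajectory has dimension less than $r$.
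\end{proof}

Let $z$ be a fixed point of the time-one map of any Hamiltonian flow, and let $R$ be the derivative of that map at $z$. Define the {\bf shear space} and the {\bf shear form} at $z$ by
\[
I_z=\operatorname{im}(R-1)\qquad\mbox{and}\qquad \Theta_z(u)=\Omega(Ru-u,u).
\]
Since $R$ is symplectic, $I_z$ is $\Omega$-orthogonal to $\ker(R-1)$. Hence $\Theta_z(u)$ depends only on $Ru-u$, and so $\Theta_z$ induces a quadratic form $\overline\Theta_z$ on $I_z$. All of these objects are preserved by symplectic conjugacies.

\begin{prop}\label{modelshear}
Let $z=[1,\xi]$, with $\xi\in\fa$, be fixed by the time-one map of $E$. Let $\cH$ be the Hessian of $E$ at $\xi$, and let $\fz=\{w\in\fp\mid[w,\xi]=0\}$. Then $\cH\fz\subset\fz$, and there is a linear surjection $\varpi\colon T_z(T^*Q)\to\fz$ such that $Ru-u$ is the horizontal lift of $\cH\varpi u$ and
\[
\Theta_z(u)=g_0(\cH\varpi u,\varpi u).
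\]
If $\xi$ is a regular vector, then $\fz=\fa$. In general, if $\cH$ is nonnegative on $\fa$, then $\Theta_z\geq0$.
\end{prop}

\begin{proof}
The tangent space to the $G$-orbit of $z$ is the sum of the horizontal space and the vertical subspace $[\fk,\xi]$. The vertical subspace $\fz$ is a complement to it. Let $\varpi$ be the resulting projection onto $\fz$. Since the flow commutes with $G$, the map $R$ is the identity on $\ker\varpi$.

Now let $w\in\fz$. After applying an element of $K$ that fixes $\xi$, we may assume that $w\in\fa$. Then $\cH w\in\fa\subset\fz$. Since $z$ is fixed, $\nabla E(\xi)\in\Lambda$. So by \eqref{flow}, the time-one map sends $[1,\xi+sw]$ to
\[
\big[\exp\big(\nabla E(\xi+sw)-\nabla E(\xi)\big),\ \xi+sw\big].
\]
Differentiating at $s=0$ shows that $Rw-w$ is the horizontal lift of $\cH w$, and hence that $\Theta_z(w)=g_0(\cH w,w)$. The same reduction to $w\in\fa$ proves the last claim.
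\end{proof}

\begin{prop}\label{modelleaf}
Let $Y$ be a connected submanifold of fixed points of the time-one map of $E$. Assume that $T_zY=I_z$ and that $\overline\Theta_z$ is positive definite for all $z\in Y$. Then $(Y,\overline\Theta)$ is a locally symmetric Riemannian manifold.
\end{prop}

\begin{proof}
By Proposition~\ref{modelshear}, $Y$ is horizontal. It is therefore tangent to the $G$-orbits, and so lies in a single orbit $G\cdot[1,\xi]$. Let $G'$ be the identity component of the centralizer of $\xi$ in $G$. Its Lie algebra is $\fk_\xi\oplus\fz$, where $\fk_\xi$ is the isotropy algebra of $[1,\xi]$. The translates of $F=G'\cdot[1,\xi]$ foliate $G\cdot[1,\xi]$, and $Y$ is tangent to this foliation. Thus we may assume that $Y\subset F$.

The pair $(\fk_\xi\oplus\fz,\fk_\xi)$ is symmetric. Hence the canonical connection on $F$ is torsion-free, its curvature is parallel, and every $G'$-invariant subbundle or tensor is parallel. This applies to the subbundle $I\subset TF$ and to the form $\overline\Theta$ on it. Therefore the integral manifold $Y$ of $I$ is totally geodesic, and the induced connection is the Levi-Civita connection of $\overline\Theta$. Its curvature is parallel.
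\end{proof}

\section{Recurrent geodesic flows on tori}

Like Lerman and Shirokova, we deduce flatness from the theorem of Burago and Ivanov that a Riemannian torus without conjugate points is flat \cite{bi}. No torus action is available to us on the cotangent bundle of $A$, so we work with recurrence alone. The argument uses familiar ideas from weak KAM theory.

\begin{prop}\label{recurrent}
If every orbit of the geodesic flow of a Riemannian torus is recurrent, then the torus is flat.
\end{prop}

\begin{proof}
Write the torus as $\R^r/\Lambda$ and lift the metric to $\R^r$. Let $\kappa$ be a nonzero linear function. Call $S\colon\R^r\to\R$ a {\em $\kappa$-potential of slope $c$} if
\begin{itemize}
\item $S-\kappa$ is $\Lambda$-periodic and $S$ is $c$-Lipschitz, and
\item every point is the endpoint $\gamma(0)$ of a unit speed geodesic with
\begin{equation}\label{calibrated}
S(\gamma(t))=S(\gamma(0))+ct\quad\mbox{for all }t\leq0 .
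\end{equation}
\end{itemize}
Fathi's weak KAM theorem \cite{f} states that a $\kappa$-potential exists for every $\kappa$. Its slope is positive because $\kappa\neq0$. The difference of two $\kappa$-potentials is bounded, so \eqref{calibrated} shows that the slope depends only on $\kappa$. Comparing $S$ with $\kappa$ in the same way shows that the slope is at most a constant times $|\kappa|$.

Let $\gamma$ satisfy \eqref{calibrated}. The reversed geodesic is recurrent, so $\dot\gamma(0)$ is a limit of lattice translates of vectors $\dot\gamma(t_j)$ with $t_j\to-\infty$. Increments of $S$ are invariant under these translations. Hence \eqref{calibrated} holds for all $t\in\R$. For small $\epsilon>0$ we then have
\[
S(\gamma(\epsilon))-c\,d(\,\cdot\,,\gamma(\epsilon))\ \leq\ S\ \leq\ S(\gamma(-\epsilon))+c\,d(\,\cdot\,,\gamma(-\epsilon)),
\]
with equality at $\gamma(0)$. Thus $S$ is differentiable at $\gamma(0)$, with gradient $c\,\dot\gamma(0)$.

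Fix a point $y$. If $S_1$ and $S_2$ are $\kappa$-potentials normalized to vanish at $y$, then $\min(S_1,S_2)$ is also a $\kappa$-potential. It is therefore differentiable at $y$, which forces $\nabla S_1(y)=\nabla S_2(y)$. So the unit vector $u(\kappa)=\dot\gamma(0)$ at $y$ depends only on $\kappa$.

If $\kappa_j\to\kappa\neq0$, then a subsequence of normalized $\kappa_j$-potentials converges to a $\kappa$-potential, and \eqref{calibrated} passes to the limit. Hence $u$ is continuous. Since \eqref{calibrated} holds for all $t$, the function $-S$ is a $(-\kappa)$-potential, and so $u(-\kappa)=-u(\kappa)$. By Borsuk's theorem, a continuous odd map $S^{r-1}\to S^{r-1}$ is onto. Therefore every unit speed geodesic satisfies \eqref{calibrated}, for all $t$, for some potential. Every geodesic in $\R^r$ is thus minimizing, there are no conjugate points, and the torus is flat.
\end{proof}

\section{Zonal metrics}

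In this section we put a zonal metric into a normal form and calculate the shear forms of the closed geodesics in $A$. Hidden symmetry plays no role here.

\begin{remark}\label{automatic}
The group $M$ fixes $A$ pointwise. If it fixes no nonzero vector of $\fn$, then $A$ is orthogonal to the $K$-orbits for every $K$-invariant metric. By (F3), $M$ fixes no nonzero vector of $\fk_\alpha$ if $\dim\fk_\alpha>1$. This covers compact Lie groups, where every $\fk_\alpha$ has dimension two. The same is true if $\alpha(\beta^\vee)$ is odd for some root $\beta$, because then $\exp(\pi\beta^\vee)\in M$ acts on $\fk_\alpha$ by $-1$. What remains are the longest roots of components of type $A_1$, $C$, or $BC$, when they have multiplicity one. By the classification \cite[Chapter X]{h}, these occur only in Hermitian factors.
\end{remark}

\begin{lemma}\label{totgeo}
If $g$ is zonal, then $A$ is totally geodesic for $g$.
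\end{lemma}

\begin{proof}
Let $v$ be a vector field tangent to $A$, and let $X\in\fk$. Since $X^*$ is a Killing field that is normal to $A$, we have $g(\nabla_vv,X^*)=-g(v,\nabla_vX^*)=0$. The fields $X^*$ span the normal space at regular points, and these points are dense.
\end{proof}

For the rest of this section, assume that $g$ is zonal and that $g|_A$ is flat.

\begin{lemma}\label{straighten}
There exist a $G$-invariant metric $g_1$ and a diffeomorphism $\psi$ of $\fa$ with the following properties.
\begin{itemize}
\item[(a)] The map $\psi$ commutes with $W$ and with translation by $\Lambda$, and takes each wall to itself.
\item[(b)] The map $\sigma=\Exp\circ\,\psi$ pulls $g$ back to the constant metric $g_1|_\fa$.
\end{itemize}
\end{lemma}

\begin{proof}
With the metric $\Exp^*g$, the space $\fa$ is isometric to a Euclidean space on which $\Lambda$ acts by translations. Let $\mathcal E\colon\fa\to\fa$ be its Riemannian exponential map at $0$; this map commutes with $W$. The restriction of $\mathcal E^{-1}$ to $\Lambda$ is additive and $W$-equivariant, so it extends to a $W$-equivariant linear isomorphism $L$ of $\fa$. Put $\psi=\mathcal E\circ L$. Then $\psi$ commutes with $W$ and $\Lambda$, and $\sigma^*g$ is a constant $W$-invariant inner product. Any such inner product is a multiple of $g_0$ on each irreducible factor, and makes these factors and the flat factor mutually orthogonal. It is therefore the restriction of a $G$-invariant metric $g_1$.

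The wall $\{\alpha=j\pi\}$ is the fixed set of the reflection in $\ker\alpha$ followed by translation by $j\pi\alpha^\vee\in\Lambda$. Hence $\psi$ preserves it.
\end{proof}

Extend $g_1|_\fp$ to an invariant inner product $\langle\cdot,\cdot\rangle$ on $\fg$, using multiples of the Killing form on the irreducible factors. Then $X\mapsto\widehat X$ is an isometry. For $x\in\fa$, define symmetric operators $B(x)$ and $D(x)$ on $\fn$ by
\begin{equation}\label{defBD}
\langle B(x)X,Y\rangle=g_{\sigma(x)}(X^*,Y^*)
\qquad\mbox{and}\qquad
D(x)|_{\fk_\alpha}=\sin\alpha(x).
\end{equation}
By \eqref{killing}, $D^2$ is the analogue of $B$ for the metric $g_1$. Its inverse is the Sutherland potential, which arises when the geodesic flow of a symmetric space is reduced by $K$ \cite{op}.

\begin{lemma}\label{isometry}
If $B=D^2$, then $g$ is $K$-equivariantly isometric to $g_1$.
\end{lemma}

\begin{proof}
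The points $x$ and $\psi(x)$ lie on the same walls, so $\Exp x$ and $\sigma(x)$ have the same isotropy algebra by \eqref{killing}. They also have the same stabilizer in $N$. By (F1), the rule $k\Exp x\mapsto k\sigma(x)$ defines an equivariant homeomorphism of $Q$. Since $A$ is orthogonal to the orbits in both metrics and $B=D^2$, this map is a Riemannian isometry from $g_1$ to $g$ on the open set described in (F2). The complement of that set has codimension at least two, so the homeomorphism preserves distances. It is smooth by the Myers--Steenrod theorem.
\end{proof}

We next examine $B$ near the walls. The normal bundle $\nu$ of $A$ is the same for $g$ and $g_1$, because both agree with the tangent spaces of the orbits at regular points. By Lemma~\ref{straighten}(a), the function $\sin\alpha(\psi(x))/\sin\alpha(x)$ is smooth and nowhere zero. So by \eqref{killing}, there are isomorphisms $C(x)\colon\fn\to\nu_{\sigma(x)}$, smooth in $x\in\fa$, such that
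\begin{equation}\label{factor}
X^*(\sigma(x))=C(x)D(x)X .
\end{equation}

Consider a geodesic $\gamma(t)=\sigma(x+tv)$ such that the line $x+\R v$ contains a regular point. We identify tangent vectors to $T^*Q$ along $\gamma$ with Jacobi fields, so that
\[
\Omega(u_1,u_2)=g(u_1,u_2')-g(u_1',u_2).
\]
By Lemma~\ref{totgeo}, the Jacobi fields split $\Omega$-orthogonally into those tangent to $A$ and those normal to $A$. Define $J(t)\colon\fn\to\nu_{\gamma(t)}$ by $J(t)X=X^*(\gamma(t))$. Each $JX$ is a normal Jacobi field, and
\[
\Omega(JX,JY)=-g([X^*,Y^*],\dot\gamma)=0 .
\]
Thus $J\fn$ is a Lagrangian subspace of the normal Jacobi fields. Choose normal Jacobi fields $\widetilde JY$, linear in $Y\in\fn$, with $\Omega(JX,\widetilde JY)=\langle X,Y\rangle$, and set $Z=J^{-1}\widetilde J$. The identities $J^*J'=J'^*J$ and $J^*\widetilde J'-J'^*\widetilde J=1$ give the usual reduction of order formula
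\begin{equation}\label{reduction}
Z'(t)=(J^*J)^{-1}=B(x+tv)^{-1}
\end{equation}
at regular points. By \eqref{factor}, $Z$ has at most simple poles; that is, $(t-t_0)Z(t)$ is smooth near each $t_0$.

\begin{prop}\label{smoothV}
The function $V=B^{-1}-D^{-2}$ extends to a smooth $\Lambda$-periodic function on $\fa$.
\end{prop}

\begin{proof}
Let $x$ lie on exactly one wall, and let $v$ be a unit normal to that wall. We first show that $V(x+tv)$ is bounded as $t\to0$. By \eqref{reduction}, $B(x+tv)^{-1}$ is a constant matrix times $t^{-2}$ plus a smooth function. The same is true of $D(x+tv)^{-2}$. So it suffices to compare the coefficients of $t^{-2}$.

Let $\fe=\ker J(0)$. This is the sum of the $\fk_\alpha$ with $\alpha(x)\in\pi\Z$. Since $J\fn$ is Lagrangian, $J'(0)\fe$ is orthogonal to the image of $J(0)$. Hence $t^2B(x+tv)^{-1}$ converges to the operator that vanishes on $\fe^\perp$ and, on $\fe$, is inverse to the form $g(J'(0)X,J'(0)Y)$. Moreover, for $X\in\fe$ we have $J'(0)X=X\cdot\dot\gamma(0)$, where the dot denotes the isotropy representation at $p=\sigma(x)$.

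The $g_1$-normal space to the orbit of $p$ splits into the tangent space of the wall and its orthogonal complement $U$. The identity component $K_p^0$ fixes the first summand pointwise. Let $n_1\in U\cap T_pA$ be a $g_1$-unit vector. By \eqref{killing}, $U=\R n_1\oplus\fe\cdot n_1$, and
\[
g_1(X\cdot n_1,Y\cdot n_1)=|\alpha|^2\langle X,Y\rangle\quad\mbox{for }X\in\fk_\alpha\subset\fe\mbox{ and }Y\in\fe .
\]
In particular, $K_p^0$ is transitive on the unit sphere of $U$. It follows that $U$ is also $g$-orthogonal to the wall, and that $g$ and $g_1$ are proportional on $U$. So $\dot\gamma(0)$ is the multiple of $\pm n_1$ of $g$-length one, and $g(J'(0)X,J'(0)Y)=|\alpha|^2\langle X,Y\rangle$. The coefficient of $t^{-2}$ in $B^{-1}$ is therefore $|\alpha|^{-2}$ on each $\fk_\alpha\subset\fe$. This is also the coefficient in $D^{-2}$.

Now let $f=\prod_{\alpha>0}\sin^2\alpha$. By \eqref{factor}, $fV$ is smooth on $\fa$. We have just shown that, on a dense subset of each wall, $fV$ vanishes in the normal direction to at least the order that $f$ does. By Hadamard's lemma, we may divide by the factors of $f$ one wall at a time. Hence $V$ is smooth. It is periodic because $B$ and $D^2$ are.
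\end{proof}

For $x\in\fa$ and nonzero $v\in\fa$, let $z(x,v)\in T^*Q$ be the initial covector of the geodesic $\sigma(x+tv)$. If $v\in\Lambda$, then $z(x,v)$ is fixed by the time-one map of the geodesic flow.

\begin{prop}\label{shear}
Let $x$ be a regular point, and let $v\in\Lambda\smallsetminus\{0\}$. Let $\Pi_v$ be the orthogonal projection of $\fn$ onto the sum of the $\fk_\alpha$ with $\alpha(v)=0$, and put
\begin{equation}\label{defSigma}
\Sigma(x,v)=\int_0^1V(x+tv)\,dt+D(x)^{-2}\,\Pi_v .
\end{equation}
Every Jacobi field along $\sigma(x+tv)$ can be written uniquely as $u=d\sigma(w_0+tw)+JX+\widetilde JY$, with $w_0,w\in\fa$ and $X,Y\in\fn$. At $z=z(x,v)$, we have
\[
Ru-u=d\sigma(w)+J\,\Sigma(x,v)Y
\qquad\mbox{and}\qquad
\Theta_z(u)=|w|^2+\langle\Sigma(x,v)Y,Y\rangle .
\]
\end{prop}

\begin{proof}
The map $R$ sends $u(t)$ to $u(t+1)$. Since $A$ is flat, the claims about tangential fields are clear. The fields $JX$ are periodic. Hence $R\widetilde JY-\widetilde JY$ is $\Omega$-orthogonal to the Lagrangian subspace $J\fn$, and so lies in it. Evaluating at $t=0$ shows that it equals $J\big(Z(1)-Z(0)\big)Y$.

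Let $Z_1(t)$ act on $\fk_\alpha$ by $-\cot\alpha(x+tv)/\alpha(v)$ if $\alpha(v)\neq0$, and by $t/\sin^2\alpha(x)$ otherwise. Then $Z_1'=D^{-2}$. The difference $Z-Z_1$ has at most simple poles, and by \eqref{reduction} its derivative is the smooth function $V(x+tv)$. So $Z-Z_1$ is smooth. Since $\alpha(v)\in\pi\Z$, the cotangents have period one. Thus $Z(1)-Z(0)=\Sigma(x,v)$, and both formulas follow.
\end{proof}

\section{Zonal metrics with hidden symmetry}

We now compare the shear forms of Propositions~\ref{modelshear} and~\ref{shear}. Throughout this section, $r\geq2$ and $g$ is a zonal metric with hidden symmetry. As in the proof of Theorem~\ref{main}, $g|_A$ is flat, so the previous section applies. Put $E=H\circ\Phi^{-1}$.

\begin{lemma}\label{positive}
The mean of $V$ over $\fa/\Lambda$ is zero. Moreover, $\Sigma(x,v)\geq0$ for all regular points $x$ and all nonzero $v\in\Lambda$.
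\end{lemma}

\begin{proof}
Suppose that $\R v$ is dense in $\fa/\Lambda$. Then the trajectory of $z(x,v)$ is dense in the $r$-dimensional torus $z(\fa,v)$. So the type of $\Phi(z(x,v))$ is independent of $x$, and it is a regular vector by Proposition~\ref{orbits}. By continuity, the type is independent of $x$ for every $v\neq0$; call it $\xi(v)$. The map $\xi$ is continuous and positively homogeneous. Hence
\[
\mathcal U=\{v\in\fa\mid v\mbox{ and }\xi(v)\mbox{ are regular vectors}\}
\]
is an open dense cone. The rays through $\mathcal U\cap\Lambda$ are therefore dense in $\fa$.

Let $v\in\mathcal U\cap\Lambda$, and let $x$ be a regular point. By Proposition~\ref{modelshear}, the shear form at $z(x,v)$ is the pullback, under a surjection onto $\fa$, of the Hessian of $E|_\fa$ at $\xi(v)$. In particular, its rank is at most $r$. By Proposition~\ref{shear}, it is also the direct sum of $\Sigma(x,v)$ and a positive form of rank $r$. Hence $\Sigma(x,v)=0$, and the Hessian of $E|_\fa$ at $\xi(v)$ is positive definite. Since $\Pi_v=0$, averaging \eqref{defSigma} over $x$ shows that $V$ has mean zero.

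By homogeneity and continuity, the Hessian of $E|_\fa$ at $\xi(v)$ is nonnegative for every $v\neq0$. So for every nonzero $v\in\Lambda$, Proposition~\ref{modelshear} shows that the shear form at $z(x,v)$ is nonnegative. By Proposition~\ref{shear}, so is $\Sigma(x,v)$.
\end{proof}

\begin{prop}\label{diagonal}
For each positive root $\alpha$, the operator $B(x)$ acts on $\fk_\alpha$ by a scalar $b_\alpha(\alpha(x))$ that depends only on $\alpha(x)$.
\end{prop}

\begin{proof}
Expand $V(x)=\sum_\lambda V_\lambda e^{i\lambda(x)}$, where $\lambda$ ranges over the linear functions with $\lambda(\Lambda)\subset2\pi\Z$. By Lemma~\ref{positive}, $V_0=0$. Let $X\in\fk_\alpha$, and suppose that $\lambda$ is not a real multiple of $\alpha$. Choose $v\in\Lambda$ with $\lambda(v)=0$ and $\alpha(v)\neq0$. Then $\Pi_vX=0$, so
\[
\Sigma(x,v)X=\int_0^1V(x+tv)X\,dt=\sum_{\mu(v)=0}e^{i\mu(x)}\,V_\mu X .
\]
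The function $\langle\Sigma(x,v)X,X\rangle$ is nonnegative and has mean zero, so it vanishes. Since $\Sigma(x,v)\geq0$, this implies that $\Sigma(x,v)X=0$ for all regular $x$. Hence $V_\lambda X=0$.

Let $\fn_\alpha$ be the sum of the root spaces $\fk_\beta$ with $\beta$ proportional to $\alpha$. The matrices $V_\lambda$ are symmetric, and $V_0=0$. So the previous paragraph shows that $V(x)$ preserves $\fn_\alpha$, and that its restriction to $\fn_\alpha$ depends only on $\alpha(x)$. The same then holds for $B(x)$. Finally, $B(x)$ is symmetric and commutes with $M$. By (F3), $\fn_\alpha$ is either irreducible or the sum of two irreducible root spaces of different dimensions. Hence $B(x)$ is scalar on each root space.
\end{proof}

It remains to determine the functions $b_\alpha$. For this we use the closed geodesics parallel to a wall. The idea of reading off a metric from the linearized flow along a parallel family of geodesics is in the spirit of \cite{ck}.

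\begin{prop}\label{sine}
We have $B=D^2$.
\end{prop}

\begin{proof}
Fix a positive root $\alpha$. Since $r\geq2$, there is a nonzero $v\in\Lambda$ such that the roots vanishing on $v$ are exactly those proportional to $\alpha$. By Proposition~\ref{diagonal}, $V|_{\fn_\alpha}$ is constant along lines parallel to $v$. On any other root space $\fk_\beta$, the function $V$ depends only on $\beta(x)$ and has mean zero, and $\beta(v)\neq0$. Its integral along these lines therefore vanishes. Hence
\begin{equation}\label{wallshear}
\Sigma(x,v)=B(x)^{-1}\ \mbox{ on }\fn_\alpha
\qquad\mbox{and}\qquad
\Sigma(x,v)=0\ \mbox{ on }\fn_\alpha^\perp .
\end{equation}

Let $K'\subset K$ be the connected subgroup with Lie algebra $\fm\oplus\fn_\alpha$; this is the identity component of the stabilizer of $v$. Fix a regular point $x_0$. As $k$ ranges over a neighborhood of the identity in $K'$ and $x$ ranges over a neighborhood of $x_0$, the points $k\sigma(x)$ sweep out a submanifold $P\subset Q$. Likewise, the covectors $k\cdot z(x,v)$ sweep out a submanifold $Y\subset T^*Q$. Both $\sigma(x)$ and $z(x,v)$ have isotropy algebra $\fm$, so the projection $Y\to P$ is a diffeomorphism if the neighborhoods are small. Every point of $Y$ is fixed by the time-one map.

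The tangent space to $Y$ at $z=z(x,v)$ consists of the Jacobi fields $d\sigma(w)+JX$ with $w\in\fa$ and $X\in\fn_\alpha$. By Proposition~\ref{shear} and \eqref{wallshear}, this space is $I_z$, and
\[
\overline\Theta_z\big(d\sigma(w)+JX\big)=|w|^2+\langle B(x)X,X\rangle .
\]
The right side is the squared $g$-length of the projection of this vector to $P$. By $K'$-invariance, $TY=I$ at every point of $Y$, and $(Y,\overline\Theta)$ is isometric to $(P,g)$. Applying Proposition~\ref{modelleaf} to $\Phi(Y)$, we conclude that $(P,g)$ is locally symmetric.

Choose $e\in\fa$ with $\alpha(e)=1$. For small $t$, the geodesic $\gamma(t)=\sigma(x_0+te)$ lies in $P$. Let $X\in\fk_\alpha$ be a unit vector, and put $a=\sqrt{b_\alpha}$. Then $X^*$ is a Killing field on $P$, whose length along $\gamma$ is $a(\alpha(x_0)+t)$. Since $J^*J'$ is symmetric, it equals $\frac12(J^*J)'$. So by Proposition~\ref{diagonal}, $J'X=(a'/a)JX$. Thus $X^*/a$ is parallel along $\gamma$, in $Q$ and hence in $P$. The curvature of $P$ is parallel, so the Jacobi equation for $X^*$ in $P$ shows that $a''/a$ is constant near $\alpha(x_0)$.

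All but finitely many points of each interval $(j\pi,(j+1)\pi)$ have the form $\alpha(x_0)$ for some regular point $x_0$. Since $a$ is smooth and positive on this interval by \eqref{factor}, the function $a''/a$ is constant there. By Proposition~\ref{smoothV}, $a(\theta)^{-2}-\sin^{-2}\theta$ is bounded. So $a$ tends to zero at both ends of the interval, and $a(\theta)/|\sin\theta|$ tends to $1$. The only such function is $a(\theta)=|\sin\theta|$. Hence $b_\alpha=\sin^2$ for every $\alpha$, and so $B=D^2$.
\end{proof}

\end{document}
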